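\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{oques}[theorem]{Open Question}

\def\qed{\hfill\rule{2mm}{2mm}\medskip}
\def\Aut{{\rm Aut}}
\def\End{{\rm End}}
\def\down{\mathord{\downarrow}}
\def\up{\mathord{\uparrow}}

\begin{document}

\title{The Automorphism Conjecture Fails for\\ Ordered Sets of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct ordered sets of bounded width and of every size $n$ in which a fixed positive proportion of the endomorphisms are automorphisms. In contrast, we prove the Automorphism Conjecture for graded ordered sets of every fixed width. The two behaviors are separated by the lengths of the covering relations in a linear extension, and the change occurs at lengths of order $\log n$.
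\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite, and $\lg$ is the binary logarithm. A function $f$ between ordered sets is {\bf order-preserving} iff $f(x)\leq f(y)$ whenever $x\leq y$. The order-preserving maps from $P$ to itself are the {\bf endomorphisms} of $P$, and they form the monoid $\End(P)$. The bijective ones are the {\bf automorphisms}, and they form the group $\Aut(P)$. Rival and Rutkowski (see \cite{RiRut}, Problem 3) asked whether the proportion $|\Aut(P)|/|\End(P)|$ must tend to zero as $|P|\to\infty$. The assertion that it does is the {\bf Automorphism Conjecture}. We say that the conjecture holds for a class of ordered sets iff the proportion tends to zero within this class.

The conjecture is supported by the exponential lower bound for $|\End(P)|$ in \cite{DRSW}. It has been proved for lattices (see \cite{LiuWan}), for series-parallel ordered sets (see \cite{SchrSP}), and for interval orders and ordered sets of dimension $2$ (see \cite{SchrDim}). More recent work concerns the {\bf width}, that is, the maximum size of an antichain. B\'ona and Martin \cite{BonaMartin} settled graded ordered sets with at most $4$ elements of each rank. Schr\"oder \cite{SchrW,SchrW2} settled all ordered sets of width at most $11$, and developed further bounds for $|\Aut(P)|$ in \cite{SchrCC}. Remark 8.11 of \cite{SchrW} explains why the estimates used there cannot be expected to answer the question to which this work naturally leads.

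\begin{oques}\label{question}
{\bf (Automorphism Problem for Bounded Width.)}
Does the Automorphism Conjecture hold, for every fixed $w$, for the ordered sets of width at most $w$?
\end{oques}

We will see that the answer is negative. By Theorem \ref{main}, there are constants $w_0$ and $\delta>0$ such that, for every $n$, some ordered set with $n$ elements and width at most $w_0$ satisfies
\[
|\Aut(P)|\geq\delta\,|\End(P)|.
\]
In particular, the conjecture fails for a fixed dimension, too. For graded ordered sets, however, the answer is affirmative for every $w$, and the proportion decays exponentially (Corollary \ref{graded}). The parameter that explains the difference is the bandwidth, which measures how long the covering relations must be in a linear extension. For every $w\geq w_0$, the conjecture holds when the bandwidth is at most a small multiple of $\lg|P|$, and it fails when a large multiple is allowed (Corollary \ref{threshold}).

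Section \ref{bandsec} contains the positive results. They show what a counterexample must avoid, namely, many places at which a short piece can be collapsed while everything else stays fixed. Section \ref{blocksec} introduces the building blocks. These come in finitely many types, and, by Lemma \ref{homcount}, a block has far more automorphisms than maps into a block of another type. We stack blocks in a bounded number of parallel tracks. In Section \ref{typesec}, the types are distributed so that few displaced blocks can land on a block of their own type. Section \ref{constructsec} joins the tracks with long covering relations. Section \ref{defectsec} shows that these relations force every disturbance to spread, and that most disturbed blocks are displaced completely. Section \ref{mainsec} then counts the endomorphisms, and Section \ref{conclusec} describes what remains open. Apart from Dilworth's Theorem and the Lov\'asz Local Lemma, the proofs of the two main theorems are self-contained.

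\section{Ordered Sets of Small Bandwidth}\label{bandsec}

\begin{define}
The {\bf bandwidth} of an ordered set $P$ is the smallest $b\geq1$ such that, in some linear extension of $P$, the positions of $x$ and $y$ differ by at most $b$ whenever $y$ covers $x$.
\end{define}

Recall that $P$ is {\bf graded} iff all its maximal chains have the same length. Listing a graded ordered set of width $w$ rank by rank shows that its bandwidth is less than $2w$.

B\'ona and Martin \cite{BonaMartin} obtain endomorphisms by contracting a few consecutive ranks to a single point and composing with automorphisms. A suitable point need not exist in general, but a contraction to at most $w$ points always does.

\begin{lem}\label{collapse}
Let $P$ have width at most $w$, and fix a linear extension that shows that its bandwidth is at most $b$. Let $S$ consist of $\ell:=b(2w+3)^{w^2}$ consecutive elements. Then there is a non-injective $g_S\in\End(P)$ that maps $S$ into $S$ and fixes all other points.
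\end{lem}

{\bf Proof.}
By Dilworth's Theorem (see \cite{Dil}), we can partition $P$ into (possibly empty) chains $C_1,\ldots,C_w$. For a nonempty set $I$ of consecutive elements, let $G(I)$ be the set of all pairs $(i,j)$ for which there are $x\in C_i\cap I$ and $y\in C_j\cap I$ with $x\leq y$. Then $1\leq|G(I)|\leq w^2$, and $I'\subseteq I$ implies $G(I')\subseteq G(I)$.

Let $u:=2w+3$. Split $S$ into $u$ consecutive parts of equal size. If some part $I'$ satisfies $G(I')\neq G(S)$, pass to this part and repeat. This can happen at most $w^2-1$ times. Hence we arrive at a set $I\subseteq S$ whose consecutive parts $I_1,\ldots,I_u$ have at least $b$ elements each and satisfy $G(I_p)=G(I)=:G$ for all $p$.

Concatenating a comparability in $I_1$ with one in $I_2$ shows that $G$ is transitive. Thus $G$ is a preorder on the indices of the chains that meet $I$, and each of these chains meets every $I_p$. Using a comparability in $I_{p+1}$, we also obtain the following.
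\begin{equation}\label{twoapart}
\text{If $(i,j)\in G$, $x\in C_i\cap I_p$, $y\in C_j\cap I_{p'}$ and $p'\geq p+2$, then $x<y$.}
\end{equation}
Number the equivalence classes $K_1,\ldots,K_s$ of $G$, where $s\leq w$, according to a linear extension of the induced order. Choose $z_p\in I_{2p+1}$ on a chain whose index is in $K_p$. Let $g_S(x):=z_p$ if $x\in I\cap C_i$ with $i\in K_p$, and let $g_S(x):=x$ if $x\notin I$. Because $|I|>w$, this map is not injective.

Let $y$ cover $x$. If both points are in $I$, then their images are equal, or $g_S(x)<g_S(y)$ by (\ref{twoapart}). If only $y$ is in $I$, then $y\in I_1$, and (\ref{twoapart}) gives $g_S(x)=x<y<g_S(y)$. If only $x$ is in $I$, then $x\in I_u$, and $g_S(x)<x<y=g_S(y)$. If neither is in $I$, both are fixed. Hence $g_S$ is order-preserving.
\qed

\begin{theorem}\label{positive}
Let $P$ have $n$ elements, width at most $w$ and bandwidth at most $b$, and let $\ell:=b(2w+3)^{w^2}$. Then
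\[
\frac{|\Aut(P)|}{|\End(P)|}\leq\left(1+w^{-\ell}\right)^{-\lfloor n/\ell\rfloor}.
\]
\end{theorem}

{\bf Proof.}
Choose $\lfloor n/\ell\rfloor$ disjoint sets $S$ as in Lemma \ref{collapse}. For a family ${\cal S}$ of these sets, let $g_{\cal S}$ be the composition of the $g_S$ with $S\in{\cal S}$. For $\Phi\in\Aut(P)$, the endomorphism $\Phi\circ g_{\cal S}$ is non-injective on $S$ iff $S\in{\cal S}$, so it determines ${\cal S}$. If $\Phi\circ g_{\cal S}=\Psi\circ g_{\cal S}$, then $\Psi^{-1}\Phi$ fixes all points outside $\bigcup{\cal S}$. Because the orbits of $\Aut(P)$ are antichains, there are at most $w^{\ell|{\cal S}|}$ such automorphisms. Therefore
\[
|\End(P)|\geq|\Aut(P)|\sum_{\cal S}w^{-\ell|{\cal S}|}
=|\Aut(P)|\left(1+w^{-\ell}\right)^{\lfloor n/\ell\rfloor}.
\]
\qed

\begin{cor}\label{graded}
For every $w\geq2$, there is an $\eta_w>0$ such that the Automorphism Conjecture holds for the ordered sets $P$ of width at most $w$ and bandwidth at most $\eta_w\lg|P|$. For graded ordered sets of width at most $w$, the proportion of automorphisms tends to zero exponentially in $|P|$.
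\end{cor}

{\bf Proof.}
Let $\eta_w:=1/\big(2(2w+3)^{w^2}\lg w\big)$. If $b\leq\eta_w\lg n$, then $w^\ell\leq\sqrt n$ and $\ell\leq\lg n$, so the bound in Theorem \ref{positive} tends to zero. For graded ordered sets, use $b=2w$.
\qed

\section{Locks, Towers and Blocks}\label{blocksec}

We now turn to the counterexample. Remark 8.12 of \cite{SchrW} observes that the $8$-crown has a dictated orbit structure for which every endomorphism that respects the orbits is an automorphism. That example is the case $k=2$ of the following.

\begin{define}
For $k\geq2$, the {\bf lock} $Q_k$ has minimal elements $x_i,x_i'$ and maximal elements $y_i,y_i'$, where $i=1,\ldots,k$. Its strict comparabilities are
\[
x_i<y_i,\qquad x_i'<y_i,\qquad x_i'<y_i',\qquad x_i<y_j'\ \text{ for } j\neq i.
\]
\end{define}

Applying one permutation to all indices defines an action of ${\rm Sym}(k)$ on $Q_k$ by automorphisms. This action has four orbits.

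\begin{lem}\label{lock}
Every endomorphism $f$ of $Q_k$ that maps each of these four orbits into itself is induced by a permutation of the indices.
\end{lem}

{\bf Proof.}
Define $\pi$ by $f(x_i)=x_{\pi(i)}$. The comparabilities $x_i<y_i>x_i'<y_i'$ successively force $f(y_i)=y_{\pi(i)}$, $f(x_i')=x'_{\pi(i)}$ and $f(y_i')=y'_{\pi(i)}$. For $i\neq j$, we obtain $x_{\pi(i)}<y'_{\pi(j)}$, so $\pi(i)\neq\pi(j)$.
\qed

Our blocks range from tall ones with small locks to short ones with large locks. When a tall block is mapped into a short one, few of its points can be placed freely. When a short block is mapped into a tall one, each point has few possible images. The following parameters make both effects strong and give all blocks about the same number of automorphisms, on a logarithmic scale.

\begin{nota}\label{parameters}
Let $J:=2^{900}$ and $\rho:=1000$. For a positive integer $\kappa$ and each {\bf type} $a\in\{1,\ldots,J\}$, let
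\[
k_a:=2^{\kappa\rho^a},\qquad t_a:=\rho^{2(J-a)+1},\qquad u_a:=\rho^{a-1}k_J/k_a .
\]
Let $M:=\rho^{2J}\kappa k_J$ and $X:=4\rho^{2J-1}k_J+3$. Because $X/M\to0$ as $\kappa\to\infty$, we can, and do, fix $\kappa$ so large that, for all $a$,
\begin{equation}\label{kappa}
\lg X\leq2\lg k_J,\quad X\lg(4t_1+6)+3\lg X\leq \frac M\rho,\quad \lg(k_a!)\geq0.9\,k_a\lg k_a .
\end{equation}
\end{nota}

In particular, $M\geq1000X$. Because $t_a\lg k_a=\kappa\rho^{2J-a+1}$, we have
\begin{equation}\label{balance}
u_at_ak_a\lg k_a=M\qquad\text{and}\qquad \lg k_J\leq\frac{t_a\lg k_a}\rho .
\end{equation}
For $a'<a$, we have $\lg k_{a'}\leq(\lg k_a)/\rho$, and, for $a'>a$, we have $t_{a'}\lg k_{a'}\leq(t_a\lg k_a)/\rho$. Hence
\begin{equation}\label{mismatch}
\min\{t_a,t_{a'}\}\lg k_{a'}\leq\frac{t_a\lg k_a}\rho\qquad\text{for all } a'\neq a.
\end{equation}

Recall that the {\bf linear sum} $P_1\oplus\cdots\oplus P_s$ is obtained from the disjoint union by placing all of $P_i$ below all of $P_j$ for $i<j$.

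\begin{define}
A {\bf tower} of type $a$ is the linear sum of $t_a$ copies of $Q_{k_a}$. Its $2t_a$ {\bf layers}, numbered from the bottom, are the sets of minimal elements and the sets of maximal elements of its locks.

A {\bf block} $B$ of type $a$ is obtained from the disjoint union of $u_a$ towers of type $a$ and at most one {\bf spare point} by adding a smallest element $\bot_B$ and a largest element $\top_B$. The points outside the towers are called {\bf special}. We let $\Gamma_B$ be the group of automorphisms of $B$ that fix the special points and permute the indices of each lock independently. The $\Gamma_B$-orbits will be called the {\bf orbits} of $B$.
\end{define}

Spare points only serve to adjust the total number of elements. Every block has at most $4u_at_ak_a+3\leq X$ elements, and (\ref{kappa}) and (\ref{balance}) give
\begin{equation}\label{groupsize}
|\Gamma_B|=(k_a!)^{u_at_a}\geq2^{0.9M}.
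\end{equation}
By Lemma \ref{lock}, every endomorphism of $B$ that maps each orbit into itself belongs to $\Gamma_B$.

\begin{lem}\label{homcount}
Let $B$ be a block of type $a$ and let $W=B_1\oplus\cdots\oplus B_\lambda$ be a linear sum of blocks. There are at most $2^{\lambda M/50+5M}$ order-preserving maps from $B$ to $W$. If no $B_i$ has type $a$, there are at most $2^{\lambda M/50}$.
\end{lem}

{\bf Proof.}
We specify such a map $f$ in three stages. The {\em cost} of a stage is the binary logarithm of the number of choices. Note that every subset of a tower that meets two different locks is connected.

{\em Stage 1.} For each $x\in B$, record the index $i$ with $f(x)\in B_i$. Also record $f(x)$ if it is special, and otherwise the number of the layer that contains it, but not yet the tower. Finally, record the images of the special points of $B$. By (\ref{kappa}), the cost is at most
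\[
X\lg\big(\lambda(2t_1+3)\big)+3\lg X\leq\lambda M/\rho .
\]

{\em Stage 2.} For each tower $U$ of $B$ and each $i$, we now know the set $Y=Y(U,i)$ of points of $U$ that are mapped into the towers of $B_i$. If $Y$ is contained in one lock, record $f|_Y$. Otherwise $Y$ is connected, so $f[Y]$ is contained in a single tower of $B_i$, and we record this tower. In either case, there are at most $X^{4k_a}$ choices. By (\ref{kappa}) and (\ref{balance}), the cost is at most
\[
4\lambda u_ak_a\lg X\leq8\lambda u_ak_a\lg k_J\leq8\lambda M/\rho .
\]

{\em Stage 3.} Let $Y=Y(U,i)$ meet two different locks, and let $a'$ be the type of $B_i$. For each layer $A$ of the recorded tower, we know the set of points of $Y$ that are mapped into $A$. If this set meets two different locks, then $f$ is constant on it, because $A$ is an antichain. Otherwise it has at most $4k_a$ elements. Hence $f|_Y$ is determined by its values at no more than $\min\{|Y|,8k_at_{a'}\}$ known points. Each value costs $\lg(2k_{a'})\leq\frac54\lg k_{a'}$.

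We have $|Y|\leq4k_at_a$. Thus, by (\ref{balance}) and (\ref{mismatch}), each index $i$ with $a'\neq a$ costs at most
\[
10u_ak_a\min\{t_a,t_{a'}\}\lg k_{a'}\leq10M/\rho .
\]
Because the sets $Y(U,i)$ are pairwise disjoint, all indices with $a'=a$ together cost at most $4u_at_ak_a\cdot\frac54\lg k_a=5M$.

The claim follows, because $(1+8+10)/\rho<1/50$.
\qed

\section{Distributing the Types}\label{typesec}

By Lemma \ref{homcount} and (\ref{groupsize}), moving a block loses more than it gains, unless its image is spread over many blocks or meets a block of the same type. This section makes the second possibility rare.

\begin{nota}\label{torus}
Let $m:=2X$, $R:=300m$ and $q:=2R+1$. The set of {\bf directions} is
\[
E:=\{+,-\}\times\{1,\ldots,m\}\times\mathbb Z_3 ,
\]
and the set of {\bf tracks} is $V:=\mathbb Z_q^E$. We identify each direction with the corresponding standard basis vector of $V$, and we let $T:=|V|$. Note that $T\geq X$. Fix an integer $L\geq10$ such that
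\[
2^L\geq T\qquad\text{and}\qquad 2^{h-1}\geq(R+h)(h+2)\ \text{ for all } h\geq L .
\]
A {\bf cell} is a pair $c=(v,\tau)\in V\times\mathbb Z$. We call $v$ its track and $\tau$ its {\bf time}.
\end{nota}

None of the constants in Notations \ref{parameters} and \ref{torus} depends on the size $n$ of the ordered set that we will construct.

\begin{define}
A {\bf run} of length $r$ is a set $I=\{v\}\times\{\tau_1,\ldots,\tau_2\}$ of $r$ consecutive cells on one track. A {\bf trail} for $I$ is a set
\[
\{(\gamma(\tau),\tau):\tau_1-1\leq\tau\leq\tau_2+1\}
\]
such that $\gamma$ changes its value at most $(r+1)/L$ times and such that, in case $r+1<L$, $\gamma$ is constantly equal to $v$. An {\bf alignment} for $I$ is a map $\mu$ from a subset of $I$ into a trail for $I$ that is nondecreasing with respect to time and satisfies $\mu(c)\neq c$ for all $c$ in its domain.
\end{define}

If $r+1<L$, there is only one trail. Otherwise, choosing the positions of the changes and the values of $\gamma$ gives at most
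\[
2^{r+1}T^{1+(r+1)/L}\leq2^{3(r+1)}\leq2^{6r}
\]
trails. It is important that this bound does not involve $T$, because $T$ is much larger than the number of types. Consequently, $I$ has at most $2^{6r}\cdot2^r\cdot2^{2r+1}\leq2^{10r}$ alignments.

For a single track, the next lemma is essentially the self-matching property of the synchronization strings of Haeupler and Shahrasbi \cite{HS}. As they do, we use the Lov\'asz Local Lemma (see \cite{AS}, Lemma 5.1.1), in the following form. Consider finitely many events, each determined by some of a family of independent random variables. Suppose there are numbers $p_A\in(0,1)$ such that every event $A$ has probability at most $p_A\prod(1-p_{A'})$, where the product is over the events $A'\neq A$ that share a variable with $A$. Then, with positive probability, none of the events occurs.

\begin{lem}\label{types}
For every $n$, types can be assigned to the cells in $V\times\{0,\ldots,n+1\}$ so that the following holds. If $I\subseteq V\times\{1,\ldots,n\}$ is a run of length $r$ and $\mu$ is an alignment for $I$ that preserves types, then the domain of $\mu$ has fewer than $r/50$ elements.
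\end{lem}

{\bf Proof.}
Assign the types independently and uniformly at random. For each run $I$ of length $r$ and each alignment $\mu$ for $I$ whose domain has $s\geq r/50$ elements, let $A(I,\mu)$ be the event that $\mu$ preserves types. This event involves at most $2r$ cells.

The $s$ edges $\{c,\mu(c)\}$ form a forest. Indeed, a cycle, including a double edge, would be a periodic orbit of $\mu$ in $I$, and a nondecreasing map on a chain has no periodic points other than fixed points. Hence $A(I,\mu)$ has probability $J^{-s}\leq2^{-18r}$.

Fix a cell $d$ and a length $r$. If $A(I,\mu)$ involves $d$, there are at most $r+2\leq2^{2r}$ possibilities for the first time in $I$. The track of $I$ is that of $d$ when $r+1<L$. Otherwise there are $T\leq2^{r+1}\leq2^{2r}$ possibilities for it. Thus at most $2^{14r}$ events for runs of length $r$ involve $d$.

Set $p_{A(I,\mu)}:=2^{-16r}$. The sum of the $p_A$ over all events that involve $d$ is at most $\sum_{r\geq1}4^{-r}=1/3$, so the product of the corresponding $1-p_A$ is at least $1/2$. Therefore, for $A=A(I,\mu)$, we have $p_A\prod(1-p_{A'})\geq2^{-16r}2^{-2r}$, and the Local Lemma applies.
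\qed

\section{Joining the Tracks}\label{constructsec}

Let $n$ be large and assign types as in Lemma \ref{types}. Let $N$ be the largest integer such that blocks of the assigned types, without spare points, for the cells in $V\times\{1,\ldots,N\}$ have at most $n$ points in total. We assume $n$ to be so large that $N\geq\max\{X,L\}$. Fewer than $TX\leq TN$ points are missing, so we can reach exactly $n$ points by giving spare points to some of the blocks.

From here on, we identify each cell in $V\times\{1,\ldots,N\}$ with its block, and we assign to each point the track and the time of its cell. Because $m=2X$, we can list the orbits of each cell $c$ as $O_1(c),\ldots,O_m(c)$ so that every orbit occurs at least twice.

By Corollary \ref{graded}, we need long covering relations. Near the top and the bottom they must become short again, because each cell whose neighbors on other tracks are missing gives rise to further endomorphisms. We therefore let their lengths depend on the distance to the ends. The {\bf level} of a time $\tau\in\{1,\ldots,N\}$, and of the cells with this time, is
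\[
h(\tau):=\big\lfloor\lg\min\{\tau,N+1-\tau\}\big\rfloor .
\]
For $h\geq1$, we have the following.
\begin{equation}\label{slow}
\text{If $h(\tau)=h$ and $|\sigma-\tau|\leq2^{h-1}$, then $1\leq\sigma\leq N$ and $|h(\sigma)-h|\leq1$.}
\end{equation}
A cell is {\bf inner} iff its level is at least $L$. The number of cells that are not inner is at most the constant $Z:=T2^{L+1}$.

\begin{define}\label{Pn}
We define the following {\bf steps} $c\to c'$ between cells in $V\times\{1,\ldots,N\}$, together with comparabilities.
\begin{enumerate}
\item There is a {\bf track step} from $c=(v,\tau)$ to $c'=(v,\tau+1)$. For it, we set $\top_c<\bot_{c'}$.
\item Let $e=(\varepsilon,i,\varphi)\in E$. There is a {\bf cross step} of direction $e$ and {\bf delay} $\ell$ from $c=(v,\tau)$ to $c'=(v+e,\tau+\ell)$ iff $\ell\geq L$, $\ell\equiv\varphi\pmod3$, and the levels of $c$ and $c'$ both differ from $\ell$ by at most $1$. For it, we set
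\[
O_i(c)<\bot_{c'}\ \text{ if } \varepsilon=+,\qquad\qquad \top_c<O_i(c')\ \text{ if } \varepsilon=-.
\]
\end{enumerate}
Here a set is below (above) a point iff all its elements are. The ordered set $P_n$ is the union of the cells, ordered by the transitive closure of these comparabilities and of the orders of the blocks.
\end{define}

Every step increases the time. Hence $P_n$ is an ordered set, each cell keeps its order, and each track is the linear sum of its cells. A {\bf walk} is a sequence of cells in which there is a step from each cell to the next. If $x\leq y$, then there is a (possibly trivial) walk from the cell of $x$ to the cell of $y$.

The level of either end of a cross step, together with the direction, determines the delay. Thus each cell has at most one outgoing and at most one incoming step of each direction. In particular, the steps of a fixed direction form disjoint paths, and the undirected graph of all steps has maximum degree at most $\Delta:=12m+2$.

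\begin{lem}\label{basic}
The ordered set $P_n$ has $n$ elements, width at most $TX$ and bandwidth at most $3TX\lg n$. Moreover, $\Gamma:=\prod_c\Gamma_c$ is a subgroup of $\Aut(P_n)$.
\end{lem}

{\bf Proof.}
An antichain meets at most one cell on each track. List the cells in order of time, and list each cell by a linear extension. Every covering relation lies within a cell or belongs to a step, and no step changes the time by more than $\lg n+1$. Hence the bandwidth is at most $TX(\lg n+2)\leq3TX\lg n$. Finally, the comparabilities in Definition \ref{Pn} join entire orbits, so $\Gamma$ preserves them.
\qed

\begin{define}
Let $c=(v,\tau)$ be an inner cell of level $h$ and let $i\in\{1,\ldots,m\}$. With $e=(+,i,h\bmod3)$, the {\bf $i$th upper ray} of $c$ consists of the cells
\[
c_j:=(v+je,\tau+jh),\qquad j=1,\ldots,R.
\]
With $e=(-,i,h\bmod3)$, the {\bf $i$th lower ray} of $c$ consists of the cells $(v-je,\tau-jh)$ for $j=1,\ldots,R$. In each case, $e$ is the direction of the ray.
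\end{define}

Because $Rh\leq2^{h-1}$, (\ref{slow}) shows that these cells exist. It also shows that they are the $R$ cells that follow or precede $c$, respectively, on its path of direction $e$. Different rays of $c$ are disjoint, because $R<q$.

For $O\subseteq P_n$, let $\down O$ and $\up O$ be the sets of points that are below or equal to, respectively above or equal to, some point of $O$. The next lemma says that the cells of a ray single out one orbit of $c$.

\begin{lem}\label{rays}
Let $c_1,\ldots,c_R$ be the $i$th upper ray of an inner cell $c$, and let $1\leq j\leq R$. Then the following hold, and the dual statements hold for lower rays.
\begin{enumerate}
\item\label{rays1} Every point of $O_i(c)$ is below $\bot_{c_j}$.
\item\label{rays2} Every point on the track of $c$ that is below a point of $c_j$ is in $\down O_i(c)$.
\item\label{rays3} If $x\leq y\leq z$ with $x\in c$ and $z\in c_j$, then $y\in c\cup c_1\cup\cdots\cup c_j$.
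\end{enumerate}
\end{lem}

{\bf Proof.}
Part \ref{rays1} follows from $O_i(c)<\bot_{c_1}\leq O_i(c_1)<\bot_{c_2}\leq\cdots$.

Let $c=(v,\tau)$ have level $h$, and let $e$ be the direction of the ray. Consider a walk from a cell $(v,\sigma)$ with $\sigma\geq\tau$ to $c_j$. By (\ref{slow}), all its cells have levels within $1$ of $h$, so all its cross steps have delays within $2$ of $h$. Hence there are at most $Rh/(h-2)\leq2R<q$ cross steps. Their directions add up to $je$ in $\mathbb Z_q^E$. Therefore there are exactly $j$ cross steps, all of direction $e$. Their delays are congruent to $h$ modulo $3$, and thus equal to $h$. This uses up all the available time. We conclude that $\sigma=\tau$ and that the walk is $c,c_1,\ldots,c_j$.

Part \ref{rays3} follows at once. For part \ref{rays2}, the points in earlier cells of the track are in $\down O_i(c)$ in any case. The points in later cells are not below any point of $c_j$. A point of $c$ can only be below a point of $c_j$ by way of the comparabilities $O_i(c)<\bot_{c_1}$.

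The proof for lower rays is obtained by reversing time and order.
\qed

\section{Defective Cells}\label{defectsec}

Throughout this section, $f$ is an endomorphism of $P_n$, and $O(x)$ denotes the orbit of $x$ in its cell.

\begin{define}
A cell $c$ is {\bf intact} iff $f(x)\in O(x)$ for all $x\in c$. Otherwise it is {\bf defective}. The set of defective cells is denoted $D(f)$. A cell $c$ is {\bf anchored} iff there is a $y\in c$ with $f(\bot_c)\leq y\leq f(\top_c)$. A point $x$ {\bf rises} iff $f(x)\notin\down O(x)$, and it {\bf sinks} iff $f(x)\notin\up O(x)$.
\end{define}

If $c$ is intact, then $f|_c\in\Gamma_c$, and $c$ is anchored. Orbits are antichains, so $\down O(x)\cap\up O(x)=O(x)$. Hence every defective cell contains a point that rises or sinks.

The distribution of types offers no protection against a defective cell that is mapped into itself. Such a cell can have many more images than it has automorphisms. The rays ensure that these cells are a small minority.

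\begin{lem}\label{anchored}
At most $|D(f)|/50+Z$ defective cells are anchored.
\end{lem}

{\bf Proof.}
Let $c$ be inner, defective and anchored. We first show that some ray of $c$ contains no anchored cell. By part \ref{rays1} of Lemma \ref{rays}, if a cell $c_j$ on the $i$th upper ray is anchored and $x\in O_i(c)$, then
\begin{equation}\label{caught}
f(x)\leq f(\bot_{c_j})\leq z\quad\text{for some } z\in c_j .
\end{equation}

{\em Case 1: $f(\bot_c)$ and $f(\top_c)$ are both in $c$.}
Then $f[c]\subseteq c$. By duality, we can assume that some $x\in c$ rises. Choose $i$ with $O_i(c)=O(x)$. If the $i$th upper ray contained an anchored cell, then (\ref{caught}) and part \ref{rays2} of Lemma \ref{rays} would give $f(x)\in\down O(x)$, a contradiction.

{\em Case 2: One of $f(\bot_c)$ and $f(\top_c)$ is not in $c$.}
By duality, we can assume that $f(\top_c)\notin c$. Because $c$ is anchored, $f(\top_c)$ is above a point of $c$. There are two indices $i$ with $O_i(c)=\{\top_c\}$. If the upper ray for such an index contains an anchored cell, then, by (\ref{caught}) and part \ref{rays3} of Lemma \ref{rays}, $f(\top_c)$ lies in a cell of this ray. The two rays are disjoint, so one of them contains no anchored cell.

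Now, for each direction $e$, let $F_e$ be the set of inner, defective, anchored cells that have a ray of direction $e$ without anchored cells. Each of these rays consists of $R$ defective cells. No member of $F_e$ lies on such a ray, and the steps of direction $e$ form disjoint paths. Hence the rays that belong to different members of $F_e$ are disjoint, and $R|F_e|\leq|D(f)|$. Summing over the $6m=R/50$ directions and allowing for the cells that are not inner proves the lemma.
\qed

Next we exclude small modifications far from the ends, such as those of Lemma \ref{collapse}. Connectivity of sets of cells refers to the undirected graph of all steps.

\begin{lem}\label{spread}
If a connected component ${\cal K}$ of $D(f)$ contains a cell of level $h>L$, then $|{\cal K}|>h/2$.
\end{lem}

{\bf Proof.}
Suppose, for a contradiction, that $|{\cal K}|\leq h/2$. A step at a cell of level at most $h+1$ changes the time by at most $h+2$, and $h(h+2)\leq2^{h-1}$. By (\ref{slow}) and induction on the distance from the given cell, all cells in ${\cal K}$ and all their neighbors have levels within $1$ of $h$. In particular, they are inner.

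We claim that $f$ maps every cell of ${\cal K}$ into its own track. Such a cell lies in a maximal run $I$ of defective cells, and $I\subseteq{\cal K}$. The cells $c^-$ and $c^+$ that immediately precede and follow $I$ on its track are intact. Hence $\top_{c^-}\leq f(x)\leq\bot_{c^+}$ for all points $x$ in the cells of $I$. The times of $c^-$ and $c^+$ differ by at most $h/2+1$, whereas a cross step between these times would have delay at least $h-2>h/2+1$. Thus the only walk from $c^-$ to $c^+$ runs along the track, which proves the claim.

By duality, we can assume that some cell of ${\cal K}$ contains a rising point. Among these points, choose $x$ with the largest time, and let $c$ be its cell. Choose $i$ with $O_i(c)=O(x)$, and let $c_1$ be the first cell on the $i$th upper ray of $c$. Either $c_1$ is intact, or it belongs to ${\cal K}$ and is later than $c$. In both cases, $\bot_{c_1}$ does not rise. Therefore
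\[
f(x)\leq f(\bot_{c_1})\leq\bot_{c_1}.
\]
Because $f(x)$ is on the track of $c$, part \ref{rays2} of Lemma \ref{rays} gives $f(x)\in\down O(x)$, a contradiction.
\qed

\section{The Automorphism Conjecture for Ordered Sets of Bounded Width}\label{mainsec}

We can now show that each defective cell reduces the number of available endomorphisms by a large constant factor.

\begin{lem}\label{weight}
For every set $D$ of cells, the number of $f\in\End(P_n)$ with $D(f)=D$ is at most
$2^{5MZ}\,2^{-M|D|/2}\,|\Gamma|$.
\end{lem}

{\bf Proof.}
By (\ref{groupsize}), the number of possibilities for $f$ on the cells outside $D$ is at most $2^{-0.9M|D|}|\Gamma|$. To count the possibilities on $D$, we partition $D$ into maximal runs.

{\em The plan of a run.}
Let $I$ be one of these runs, with cells $d_1,\ldots,d_r$ at times $\tau_1,\ldots,\tau_2$. We have
\[
f(\bot_{d_1})\leq f(\top_{d_1})\leq f(\bot_{d_2})\leq\cdots\leq f(\top_{d_r}).
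\]
Let $\sigma_1\leq\sigma_1'\leq\sigma_2\leq\cdots\leq\sigma_r'$ be the times of these points. The cells that immediately precede and follow $I$, if they exist, are intact. Hence there is a walk that passes, in order, through the preceding cell (if any), the cells of the displayed points, and the following cell (if any), and whose times lie in $\{\tau_1-1,\ldots,\tau_2+1\}$.

This walk has at most $(r+1)/L$ cross steps. If $r+1<L$, it has none. In that case it stays on the track of $I$, because $N\geq L$ guarantees that there is a preceding or a following cell. We fill in each missing time by using the track of the last earlier cell of the walk, or the track of its first cell if there is no earlier one. This extends the walk to a trail for $I$.

Call this trail, together with the times $\sigma_j$ and $\sigma_j'$, the {\em plan} of $f$ on $I$. There are at most $2^{6r}\binom{3r+1}{2r}\leq2^{10r}$ plans on $I$, and so at most $2^{10|D|}$ ways to choose plans on all runs. Fix such a choice that is realized by at least one $f$ with $D(f)=D$.

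{\em The image of a cell.}
For a run as above, let $\lambda_j:=\sigma_j'-\sigma_j+1$. Then
\begin{equation}\label{lambdas}
\lambda_1+\cdots+\lambda_r\leq(r+1)+r\leq3r .
\end{equation}
The image of $d_j$ lies between $f(\bot_{d_j})$ and $f(\top_{d_j})$, so it lies in the cells with times from $\sigma_j$ to $\sigma_j'$.

If $\lambda_j>L$, then each of $T$, $X$ and $\lambda_j$ is at most $2^{\lambda_j}$. The number of possibilities for $f|_{d_j}$ is then at most
\[
(T\lambda_jX)^X\leq2^{3\lambda_jX}\leq2^{\lambda_jM/50}.
\]

If $\lambda_j\leq L$, then no walk from time $\sigma_j$ to time $\sigma_j'$ contains a cross step. Hence the cells of the trail at times $\sigma_j,\ldots,\sigma_j'$ lie on one track, and their linear sum $W_j$ contains $f[d_j]$. In this case, call $d_j$ {\em matched} iff some cell of $W_j$ has the same type as $d_j$. By Lemma \ref{homcount}, there are at most $2^{\lambda_jM/50}$ possibilities for $f|_{d_j}$, with an additional factor $2^{5M}$ if $d_j$ is matched.

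{\em The number of matched cells.}
Which cells are matched depends only on the plans. If $d_j$ itself is a cell of $W_j$, then $d_j$ is anchored, because $f(\bot_{d_j})$ is in the first cell of $W_j$ and $f(\top_{d_j})$ is in the last. By Lemma \ref{anchored}, this happens for at most $|D|/50+Z$ cells of $D$.

For every other matched cell $d_j$ of $I$, choose a cell $\mu(d_j)\neq d_j$ of the same type in $W_j$. Because $\sigma_j'\leq\sigma_{j+1}$ for all $j$, the map $\mu$ is an alignment for $I$. By Lemma \ref{types}, there are fewer than $r/50$ such cells in $I$. Altogether, at most $2|D|/50+Z$ cells are matched.

{\em The total.}
Using (\ref{lambdas}) and $M\geq1000$, the binary logarithm of the number of possibilities for $f$ on $D$ is at most
\[
10|D|+\frac{3M|D|}{50}+5M\left(\frac{2|D|}{50}+Z\right)\leq0.27M|D|+5MZ .
\]
Because $0.9-0.27>1/2$, the claim follows.
\qed

It remains to sum over $D$. We do this component by component, as in Peierls' argument for the Ising model (see \cite{Peierls}).

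\begin{theorem}\label{main}
There are constants $w_0$, $C_0$ and $\delta>0$ such that, for every $n\geq2$, there is an ordered set $P$ with $n$ elements, width at most $w_0$ and bandwidth at most $C_0\lg n$ that satisfies
\[
\frac{|\Aut(P)|}{|\End(P)|}\geq\delta .
\]
In particular, the Automorphism Conjecture is false for ordered sets of width at most $w_0$.
\end{theorem}

{\bf Proof.}
For the finitely many $n$ for which $P_n$ was not defined, we use chains and decrease $\delta$ as needed. For all other $n$, we use $P_n$. By Lemma \ref{basic}, we can take $w_0:=TX$ and $C_0:=3TX$.

Call a nonempty connected set ${\cal K}$ of cells {\em admissible} iff $|{\cal K}|>h/2$ whenever ${\cal K}$ contains a cell of level $h>L$. By Lemma \ref{spread}, all components of every set $D(f)$ are admissible. Because a set of cells is determined by its components, Lemma \ref{weight} gives
\[
\frac{|\End(P_n)|}{|\Gamma|}\leq2^{5MZ}\prod_{\cal K}\left(1+2^{-M|{\cal K}|/2}\right)
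\leq2^{5MZ}\exp\left(\sum_{\cal K}2^{-M|{\cal K}|/2}\right),
\]
where ${\cal K}$ ranges over the admissible sets.

A connected set of $j$ cells that contains a given cell can be specified by a tour of length $2(j-1)$ around a spanning tree. Thus there are at most $\Delta^{2j}$ such sets. Because $\Delta=24X+2\leq M$ and $M\geq1000$, we have $\Delta^22^{-M/2}\leq1/16$. Hence the admissible sets that contain a given cell contribute at most $\sum_{j\geq1}16^{-j}\leq1$ to the sum. If the cell has level $h>L$, they contribute at most $\sum_{j>h/2}16^{-j}\leq2\cdot4^{-h}$.

There are at most $2Z$ cells of level at most $L$, and at most $T2^{h+1}$ cells of level $h$. Therefore
\[
\sum_{\cal K}2^{-M|{\cal K}|/2}\leq2Z+\sum_{h>L}T2^{h+1}\cdot2\cdot4^{-h}\leq2Z+4T\leq3Z .
\]
We conclude that
\[
|\End(P_n)|\leq2^{5MZ}\exp(3Z)\,|\Gamma|\leq2^{6MZ}|\Aut(P_n)|,
\]
and neither $M$ nor $Z$ depends on $n$.
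\qed

\begin{cor}\label{threshold}
Let $w\geq w_0$. Among the ordered sets $P$ of width at most $w$, the Automorphism Conjecture holds for those of bandwidth at most $\eta_w\lg|P|$, and it fails for those of bandwidth at most $C_0\lg|P|$. It also fails for the ordered sets of dimension at most $w$.
\end{cor}

{\bf Proof.}
Combine Corollary \ref{graded} and Theorem \ref{main} with the fact that the dimension of an ordered set does not exceed its width (see \cite{Hir}).
\qed

\section{Conclusion}\label{conclusec}

Theorem \ref{main} answers Open Question \ref{question}. It shows that no refinement of the estimates in \cite{SchrW} can reach all widths. At the same time, the examples agree with the view, put forward in \cite{SchrW}, that large automorphism groups arise as products of independent actions on very symmetric subsets: the group $\Gamma$ is a direct product of symmetric groups. What fails is the expectation that such a product must bring along many more endomorphisms. A single block does have far more endomorphisms than automorphisms. Within $P_n$, and away from the ends, an endomorphism can only use this surplus by displacing many other blocks, most of which then miss all blocks of their own type.

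Our constant $w_0$ is enormous, and we have made no attempt to optimize it. By Theorem 8.10 of \cite{SchrW}, the smallest width for which the conjecture fails is at least $12$. We do not determine its value. Similarly, Corollary \ref{threshold} locates the critical bandwidth only up to a constant factor.

Finally, B\'ona and Martin \cite{BonaMartin} bound the sizes of the ranks of a graded ordered set, which is a weaker restriction than bounding its width. Lemma \ref{collapse} uses a partition into boundedly many chains, and, by Corollary \ref{graded}, the sets $P_n$ are not graded for large $n$. Thus neither of our theorems decides the following.

\begin{oques}
Does the Automorphism Conjecture hold, for every fixed $w$, for the graded ordered sets with at most $w$ elements of each rank?
\end{oques}

\end{document}
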